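\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Localization in equivariant \'etale cohomology for arbitrary sheaves.}
\author{Claude}
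\date{Autonomous unpublished manuscript}

\begin{abstract}
B. Morin proved that the modified equivariant \'etale cohomology of a
noetherian scheme is computed on the ramification locus, provided that this
locus lies in an affine open and that the sheaf is torsion and satisfies a
condition of finite cohomological dimension. In this paper we treat every
sheaf, for every action of a finite group on a quasi-compact and
quasi-separated scheme. The only correction to the localization formula comes
from ramification at infinity, and we compute it. For a separated scheme we
obtain a necessary and sufficient condition for this correction to vanish. For
a group of odd prime order acting on a scheme of Krull dimension $d$, we also
find the optimal exponent in the localization theorem, which is $d+2$.
\end{abstract}

\maketitle

\section{Introduction.}

When a finite group $G$ acts on a topological space of finite dimension, the
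modified equivariant cohomology defined by R. Swan in \cite{Swan} depends only
on the points with non-trivial stabilizer. The hypothesis on the dimension is
essential, since $G$ acts freely on a contractible space. In order to explain
the parallel results of A. Sikora on $3$-manifolds and on number fields (cf.\
\cite{Sikora}), B. Morin defined in \cite{Morin} the corresponding groups
$\hH^*_G(X;F)$ for an \'etale $G$-sheaf $F$ on a scheme $X$. They are the
abutment of a spectral sequence with initial term $\hH^p(G;H^q(X;F))$.

The main theorem of \cite{Morin} is the following. Let $X$ be noetherian, let
the action be faithful and admissible, and let $Z$ be the ramification locus
and $U$ its complement. Assume that $F$ is \emph{adapted}, which means that the
sheaf it defines on $U/G$ has no cohomology beyond a fixed degree on any
\'etale $U/G$-scheme. Then $\hH^*_G(X;F)$ is unchanged when $X$ is replaced by
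its henselization along $Z$. If moreover $F$ is torsion and $Z$ lies in an
affine open, then $\hH^*_G(X;F)\simeq\hH^*_G(Z;F)$. The other \'etale forms of
the theorems of Smith and Quillen that we know also rest on finite
cohomological dimension. Those of P. Symonds \cite{Symonds} and of L. Illusie
and W. Zheng (\cite{IZ1} \S7, \cite{IZ2}) are proved in finite type over an
algebraically closed field.

The purpose of this work is to remove these hypotheses. Even the constant sheaf
$\ZZ/2\ZZ$ can fail to be adapted, and for two reasons. The residue fields may
be too large, as for $\CC(x_1,x_2,\dots)$, or they may be orderable. We show
that the first phenomenon never obstructs localization, in contrast with
topology, and we determine exactly the effect of the second.

Let $X_\cx$ be the space of points of $X$ with values in the fields $R[\ii]$,
where $R$ is real closed and $\ii^2=-1$ (section 2.3). It carries commuting
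actions of $G$ and of the conjugation $\tau$. A point $y$ of $U_\cx$ is called
\emph{ramified} if $\tau y=gy$ for some $g\neq1$. We write $X_\infty$ for the
closure in $X_\cx$ of the set of ramified points, and $M$ for the quotient by
$\tau$ of the set of ramified points that are closed in $X_\cx$. For the ring
of integers of a number field, $M$ is the set of ramified archimedean places.
The following theorem is proved in section 3.

\begin{thm*}
Let a finite group $G$ act on a quasi-compact and quasi-separated scheme $X$.
Let $Z$ be a stable closed subset containing the points with non-trivial
inertia, and $j:U\rightarrow X$ its complement. For every $G$-sheaf $F$ there
is a natural exact sequence
$$\cdots\rightarrow\hH^n_\infty(F)\rightarrow\hH^n_G(X;F)\rightarrow
\hH^n_G(Z;F)\rightarrow\hH^{n+1}_\infty(F)\rightarrow\cdots,$$
where $\hH^*_\infty(F)$ is the Tate hypercohomology of $G$ with coefficients in
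$R\Gamma_{\langle\tau\rangle}(X_\infty;j_!j^*F)$. These groups are $2$-primary
torsion. They vanish if $G$ has odd order, or if $G$ acts over a base ring in
which $-1$ is a sum of squares.

If $X$ is separated, then $M$ is locally compact and $\hH^*_\infty(F)$ is the
modified equivariant cohomology with compact support $\hH^*_{G,c}(M;F)$. In
this case, $\hH^*_G(X;F)\rightarrow\hH^*_G(Z;F)$ is an isomorphism for all $F$
if and only if $M$ is empty.
\end{thm*}

Neither quasi-compactness nor quasi-separatedness can be dropped (section 5.2).
We prove the exact sequence relative to an arbitrary family of subgroups of
$G$. In section 4 we recover the theorem of \cite{Morin}, without the torsion
and affineness hypotheses, and we extend to quasi-compact and quasi-separated
schemes the localization at a class of $H^*(G)$ in the manner of Borel, Segal
and Quillen (cf.\ \cite{Quillen}).

For a cyclic group, modified cohomology is obtained from ordinary equivariant
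cohomology by inverting a generator $t$ of $H^2(G;\ZZ)$. One may then ask which
power of $t$ is needed. We show in section 4.3 that it is governed by the Krull
dimension, whatever the cohomological dimension and the residue characteristics
may be.

\begin{thm*}
Assume in addition that $G$ has odd prime order and that $\dim U\leq d$. For
every $G$-sheaf $F$, the kernel and the cokernel of
$H^*_G(X;F)\rightarrow H^*_G(Z;F)$ are killed by $t^{d+2}$. For every odd prime
and every $d\geq0$, the exponent $d+2$ is the best possible.
\end{thm*}

Two earlier results point in the same direction. J.-P. Serre observed that the
classes of odd order and of large degree in the cohomology of a finite group
are negligible, that is, they vanish in the Galois cohomology of every field
(cf.\ the summary of the 1990--91 course in \cite{SerreCG}). Lemma
\ref{field} is a variant of this observation. On the other hand, for the
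particular covering $Y[\ii]\rightarrow Y$, the work of D. Cox \cite{Cox} and
C. Scheiderer \cite{Sch} shows that torsion cohomology in high degrees is
computed on the real spectrum of $Y$, when $2$ is invertible and $Y[\ii]$ has
finite cohomological dimension. Our term at infinity is modelled on theirs, and
we take the comparison with semialgebraic cohomology from \cite{Sch}.

The method is as follows. In section 2 we describe modified cohomology as the
result of inverting a class $\xi$ of degree one, and we show that the
nilpotence of such a class can be tested on residue fields. Nilpotence survives
any extension of scalars, which finite cohomological dimension does not. This
proves the theorem locally on $\Spec\ZZ$ for the \'etale topology. The passage
from local to global then produces the contribution of the real place.

\section{Modified equivariant cohomology.}

We fix a finite group $G$. Sheaves are sheaves of abelian groups. By a
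\emph{space} we mean either a quasi-compact and quasi-separated (qcqs) scheme
with its \'etale topology, or a spectral topological space. Locally closed
subsets of a scheme carry the reduced structure, and dimension means Krull
dimension. An inverse image of a sheaf $F$ is often still denoted by $F$.

If a finite group $\Pi$ acts on a space $T$, we write $H^*_\Pi(T;-)$ for the
derived functors of the functor of invariant sections on $\Pi$-sheaves. They
are the abutment of the spectral sequence $H^p(\Pi;H^q(T;-))$ (cf.\
\cite{Tohoku} 5.2). Like ordinary cohomology, they therefore commute with
filtered colimits of sheaves, and they turn cofiltered limits of spaces, with
affine or spectral transition maps, into colimits (cf.\ \cite{SGA4} VI.5, VI.8
and VII.5).

\subsection{Inverting a class of degree one.}

A \emph{family} is a non-empty set $\cF$ of subgroups of $G$ which is stable
under conjugation and under passage to subgroups. The main example is
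$\cF=\{1\}$. Consider the exact sequence of $G$-lattices
$$0\rightarrow J\rightarrow P\rightarrow\ZZ\rightarrow0,\qquad
P:=\bigoplus_{H\in\cF}\ZZ[G/H],$$
and its class $\xi\in H^1(G;J)$. The sequence splits over each $H\in\cF$, so
that $\xi|_H=0$.

\begin{defn}
Let $\Pi\rightarrow G$ be a homomorphism of finite groups and $F$ a $\Pi$-sheaf
on $T$. We set
$$H^q_\Pi(T;F)[\xi^{-1}]:=\varinjlim_n H^{q+n}_\Pi(T;F\otimes J^{\otimes n}),$$
the transition maps being given by the product with $\xi$.
\end{defn}

This is a form of Tate cohomology relative to a family (cf.\ \cite{MNN} for the
corresponding notion of nilpotence in topology). These groups form a
cohomological functor of $F$ which commutes with filtered colimits. They are
killed by $|G|$, because $\xi$ is.

Let $W_*$ be a complete resolution for $G$ by free modules of finite type. For
a complex $N$ of $G$-modules in degrees $\geq0$, let $\hH^*(G;N)$ be the
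cohomology of the total complex of $\Hom_G(W_*;N)$, formed with direct sums.
The groups of \cite{Morin} are $\hH^*_G(X;F):=\hH^*(G;R\Gamma(X;F))$.

\begin{prop}\label{tate}
For $\cF=\{1\}$ we have
$\hH^q(G;N)=\varinjlim_n H^{q+n}(G;N\otimes J^{\otimes n})$. In particular
$\hH^q_G(X;F)=H^q_G(X;F)[\xi^{-1}]$.
\end{prop}

\begin{proof}
Consider the natural maps
$$\varinjlim H^{q+n}(G;N\otimes J^{\otimes n})\longrightarrow
\varinjlim \hH^{q+n}(G;N\otimes J^{\otimes n})\longleftarrow\hH^q(G;N).$$
The three terms commute with filtered colimits of complexes, and $N$ is the
union of its truncations. We may thus assume that $N^k=0$ for $k>m$. The first
map is then bijective, being so on the terms with $q+n>m$. The second is
bijective because a bounded complex of induced modules has no Tate cohomology.
Finally $R\Gamma(X;F\otimes J)=R\Gamma(X;F)\otimes J$, since $J$ is a lattice.
\end{proof}

\subsection{A nilpotence criterion.}

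Let $\Pi$ act on a space $T$ and let $\Lambda$ be a commutative ring. We
consider a morphism $\theta:\Lambda\rightarrow Q$ in the derived category of
$\Pi$-sheaves of $\Lambda$-modules, where $Q$ is a bounded complex of flat
sheaves. We write $\theta^n:\Lambda\rightarrow Q^{\otimes n}$ for its tensor
powers, and we call $\theta$ \emph{nilpotent} if one of them is zero. The class
$\xi$ is an example, with $Q=\Lambda\otimes J[1]$.

\begin{lem}\label{glue}
Let $\emptyset=T_0\subset T_1\subset\dots\subset T_m=T$ be stable closed
subsets. If $\theta$ vanishes on each $T_r-T_{r-1}$, then $\theta^m=0$.
\end{lem}

\begin{proof}
Let $h$ be the inclusion of $T_{m-1}$ and $k$ that of its complement. By
adjunction, $\theta$ is zero on $k_!\Lambda$, so it factors through
$h_*\Lambda$. By induction $h^*\theta^{m-1}=0$, so $\theta^{m-1}$ factors
through $k_!k^*Q^{\otimes(m-1)}$. The tensor product of these two objects is
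zero.
\end{proof}

For $x\in T$, let $O_x$ be the orbit of $x$. It is a finite discrete space if
$T$ is a topological space, and it is the scheme
$\coprod_{x'\in\Pi x}\Spec k(x')$ if $T$ is a scheme. Note that no point of an
orbit specializes to another, because $\Pi$ is finite. The next statement is an
analogue of the tensor nilpotence theorem for coherent coefficients (cf.\
\cite{Thomason} 3.6).

\begin{prop}\label{nilp}
\begin{enumerate}
\item If $\theta$ is nilpotent on every orbit, it is nilpotent on $T$.
\item If $\theta$ vanishes on every orbit and $\dim T\leq d$, then
$\theta^{d+1}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Call \emph{piece} a subset $V-V'$, where $V$ and $V'$ are stable quasi-compact
opens. The pieces containing a given orbit $\Pi x$ are stable under finite
intersection. A point lying in all of them is both a generization and a
specialization of points of $\Pi x$, so it belongs to $\Pi x$. By compactness
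of the constructible topology, every constructible set containing $\Pi x$
therefore contains one of these pieces. We claim that
\begin{equation}\label{cont}
\varinjlim_{W}H^*_\Pi(W;Q^{\otimes n})=H^*_\Pi(O_x;Q^{\otimes n}),
\end{equation}
where $W$ runs over the pieces containing $x$. It suffices to check this for
non-equivariant cohomology. For a topological space, $O_x$ is the limit of the
$W$. For a scheme, choose for each $x'\in\Pi x$ an affine neighbourhood
$V_{x'}$ containing no other point of the orbit. The sets
$V_{x'}-\bigcup_{x''\neq x'}V_{x''}$ are affine and constructible, and their
union is their disjoint sum. By shrinking them, we see that the system of the
$W$ is equivalent to a system of affine schemes with limit $O_x$. This proves
(\ref{cont}).

By (\ref{cont}) and compactness, $T$ is covered by pieces $W_k=V_k-V'_k$,
$1\leq k\leq m$, on which $\theta$ vanishes. In case (1) we have first replaced
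$\theta$ by a power.

(1) Let $T_r$ be the closed set of points lying in fewer than $r$ of the $2m$
opens $V_k$, $V_k'$. The space $T_{r+1}-T_r$ is the disjoint union of its
traces on the $r$-fold intersections of these opens, and each trace lies in
some $W_k$. Lemma \ref{glue} gives $\theta^{2m+1}=0$.

(2) The sets $C_k=W_k-(W_1\cup\dots\cup W_{k-1})$ form a partition of $T$ into
stable constructible sets. The union $T^\circ$ of their interiors is a disjoint
union of opens, so $\theta$ vanishes on $T^\circ$. The closure of a
constructible set consists of the specializations of its points. Hence a point
with no proper generization is interior to the $C_k$ containing it, and
$\dim(T-T^\circ)\leq d-1$. We conclude by induction on $d$ and by Lemma
\ref{glue}.
\end{proof}

\begin{cor}\label{vanish}
Let $j:U\rightarrow T$ be a stable open, not necessarily quasi-compact. Assume
that $\xi$, taken with coefficients in $\Lambda$, is nilpotent on every orbit
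contained in $U$. Then $H^*_\Pi(T;j_!F)[\xi^{-1}]=0$ for every $\Pi$-sheaf of
$\Lambda$-modules $F$ on $U$.
\end{cor}

\begin{proof}
The sheaf $j_!F$ is the filtered colimit of the $k_!(F|_V)$, where
$k:V\rightarrow T$ runs over the stable quasi-compact opens contained in $U$.
By Proposition \ref{nilp}, $\xi^n$ vanishes on such a $V$ for some $n$. The
product with $\xi^n$ on $k_!(F|_V)$ is obtained by applying the exact functor
$k_!$ to the product with $\xi^n$ on $F|_V$. It is therefore zero.
\end{proof}

\subsection{The complex spectrum.}

We refer to \cite{BCR} for the real spectrum $\Sper$, and to \cite{Sch} \S1,
\S5 and \S15 for the constructions recalled here.

A \emph{complex point} of a scheme $X$ is a morphism
$y:\Spec R[\ii]\rightarrow X$, where $R$ is a real closed field. Two complex
points are identified if they become equal over a common real closed extension.
Let $X_\cx$ be the set of classes. If $X=\Spec A$, then $X_\cx=\Sper
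A^\natural$, where $A^\natural$ is the $\QQ$-algebra representing the functor
$B\mapsto\Hom(A;B[\ii])$. In general we glue these topologies. The space
$X_\cx$ is spectral if $X$ is qcqs, and its formation commutes with cofiltered
limits of affine schemes. The conjugation of $R[\ii]$ defines an involution
$\tau$ of $X_\cx$. If $G$ acts on $X$, the group
$$G^+:=G\times\langle\tau\rangle$$
acts on $X_\cx$. We always map $G^+$ to $G$ by the projection.

Weil restriction preserves \'etale morphisms, and an \'etale morphism induces a
local homeomorphism on real spectra. So if $V\rightarrow X$ is \'etale, then
$V_\cx\rightarrow X_\cx$ is a local homeomorphism, whose fibre at $y$ is the
set of liftings of $y$ to $V$. This defines a morphism of topoi
$X_\cx\rightarrow X_{et}$. The inverse image of a $G$-sheaf $F$ is a
$G^+$-sheaf, whose stalk at $y$ is the geometric stalk $F_y$.

Let $R_0$ be the field of real algebraic numbers and
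$\overline{\QQ}=R_0[\ii]$. Every real closed field contains $R_0$ in a unique
way. The morphism above therefore factors through a $G^+$-equivariant morphism
$X_\cx\rightarrow(X_{\overline{\QQ}})_{et}$.

\begin{prop}\label{comparison}
For a torsion $G$-sheaf $F$ on a qcqs scheme $X$, the canonical morphism
$H^*_G(X_{R_0};F)\rightarrow H^*_{G^+}(X_\cx;F)$ is an isomorphism.
\end{prop}

\begin{proof}
By Galois descent, the source is $H^*_{G^+}(X_{\overline{\QQ}};F)$. It is thus
enough to show that $H^*(X_{\overline{\QQ}};F)\rightarrow H^*(X_\cx;F)$ is
bijective, and the group plays no further role. By Mayer--Vietoris we may
assume that $X$ is affine. By passage to the limit we may assume that $X$ is of
finite type over $\ZZ$ and that $F$ is constructible with finite stalks. The
target is then the semialgebraic cohomology of $X(R_0[\ii])$. The assertion is
now the comparison theorem between \'etale and semialgebraic cohomology with
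torsion coefficients, due to M. Artin over $\RR$ and to R. Huber over any real
closed field (cf.\ \cite{Sch} \S15).
\end{proof}

For $x\in X$ we write $I_x\subset D_x\subset G$ for the inertia and
decomposition groups. For $y\in X_\cx$, let $G_y$ be the image in $G$ of the
stabilizer of $y$ in $G^+$.

\begin{lem}\label{stab}
Let $y$ be given by a point $x$ and an embedding $y:k(x)\rightarrow R[\ii]$.
An element $g\in G$ fixes $y$ if and only if $g\in I_x$. The element $(g,\tau)$
fixes $y$ if and only if $g\in D_x$ and $y\circ g=\overline{y}$. In particular
$G_y$ contains $I_x$ with index at most $2$, and if the index is $2$, then
$k(x)^{D_x}$ is orderable.
\end{lem}

\begin{proof}
The ordered residue field of $y$ is the subfield of $R$ generated by the real
and imaginary parts of the elements of $y(k(x))$. An element of $G^+$ fixing
the class of $y$ induces an increasing automorphism of finite order of this
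field, and such an automorphism is the identity. This gives the first two
assertions. If $y\circ g=\overline{y}$, then $y$ embeds $k(x)^{D_x}$ in $R$.
\end{proof}

\section{The localization theorem.}

In this section $G$ acts on a qcqs scheme $X$ and $\cF$ is a family. We fix a
stable closed subset $Z$, with complement $j:U\rightarrow X$, such that
$$I_x\in\cF\quad\text{for all }x\in U.$$
We first treat the case where no ordering occurs. We then compare $X$ with its
complex spectrum. Finally, when $X$ is separated, we pass to closed points.

\subsection{The totally imaginary case.}

\begin{lem}\label{field}
Let $x\in U$. If $k(x)^{D_x}$ is not orderable, then $\xi$ is nilpotent on
$O_x$.
\end{lem}

\begin{proof}
Put $L=k(x)$, $D=D_x$, $I=I_x$ and $K=L^D$. The $G$-sheaves on $O_x$ are the
$D$-sheaves on $\Spec L$. Since $\xi|_I=0$, the class $\xi|_D$ is inflated from
a class $\eta\in H^1(D/I;J^I)$. Put $A_n=(J^I)^{\otimes n}$. It suffices to
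show that, for large $n$, the class $\eta^n$ vanishes in
$H^n_{D/I}(\Spec L;A_n)=H^n(K;A_n)$.

Let $L_0$ be the subfield of $L$ generated by the conjugates of a primitive
element of $L/K$, and by finitely many elements of $K$ whose squares add up to
$-1$. Then $L_0$ is Galois with group $D/I$ over $K_0=L_0^D$, and the map
$H^n(D/I;A_n)\rightarrow H^n(K;A_n)$ factors through $H^n(K_0;A_n)$. The field
$K_0$ is finitely generated, so $K_0(\sqrt{-1})$ has finite cohomological
dimension (cf.\ \cite{SerreCG} II.4). As $K_0$ is not orderable, its absolute
Galois group is torsion free, so $K_0$ has the same cohomological dimension
(cf.\ \cite{Serre65}). Its strict cohomological dimension is then finite as
well, and $H^n(K_0;A_n)=0$ for large $n$.
\end{proof}

Together with Corollary \ref{vanish}, this gives the following result.

\begin{prop}\label{imaginary}
If none of the fields $k(x)^{D_x}$, $x\in U$, is orderable, then
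$H^*_G(X;j_!F)[\xi^{-1}]=0$ for every $G$-sheaf $F$ on $U$.
\end{prop}

\subsection{The general case.}

\begin{defn}
A point $y\in U_\cx$ is \emph{ramified} if $G_y\notin\cF$. We denote by
$X_\infty$ the closure in $X_\cx$ of the set of ramified points.
\end{defn}

For $\cF=\{1\}$ this is the definition given in the introduction.

\begin{thm}\label{main}
For every $G$-sheaf $F$ on $U$, the canonical morphism
$$H^*_G(X;j_!F)[\xi^{-1}]\longrightarrow H^*_{G^+}(X_\infty;j_!F)[\xi^{-1}]$$
is an isomorphism. Hence, for every $G$-sheaf $F$ on $X$, there is a natural
exact sequence
$$\cdots\rightarrow H^n_{G^+}(X_\infty;j_!j^*F)[\xi^{-1}]\rightarrow
H^n_G(X;F)[\xi^{-1}]\rightarrow H^n_G(Z;F)[\xi^{-1}]\rightarrow\cdots$$
\end{thm}

\begin{proof}
The second assertion follows from the first and from the exact sequence of the
pair $(X,Z)$. We prove the first in three steps.

\smallskip
{\bf\emph{(a) We may assume that $F$ is torsion.}}

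Both sides are cohomological functors of $F$ killed by $|G|$, so they vanish on
sheaves of $\QQ$-vector spaces. The kernel and the cokernel of
$F\rightarrow F\otimes\QQ$ are torsion, and the five lemma gives the reduction.

\smallskip
{\bf\emph{(b) The morphism
$H^*_G(X;j_!F)[\xi^{-1}]\rightarrow H^*_G(X_{R_0};j_!F)[\xi^{-1}]$ is
bijective.}}

Put $S=\Spec\ZZ$. For a bounded below complex $K$ of \'etale sheaves on $S$,
let $\Phi^*(K)$ be the cohomology of the cone of
$$R\Gamma(S;K)\longrightarrow R\Gamma(\Spec R_0;K),$$
formed with functorial resolutions. For a torsion sheaf $A$, the map
$H^a(S;A)\rightarrow H^a(R_0;A)$ is bijective for $a\geq4$. For constructible
$A$ this is part of Artin--Verdier duality (cf.\ \cite{Milne} II.2.3 and
II.3.1), and the general case follows by passage to the colimit. So
$\Phi^a(A)=0$ unless $-1\leq a\leq3$. If the cohomology sheaves of $K$ are
torsion, we obtain a natural convergent spectral sequence with five columns
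\begin{equation}\label{five}
\Phi^a(\cH^b(K))\Longrightarrow\Phi^{a+b}(K),\qquad -1\leq a\leq3.
\end{equation}

Let $f:X\rightarrow S$ be the structure morphism, $f_*^G$ the functor of
invariant direct image, and
$$K_n:=Rf^G_*(j_!F\otimes J^{\otimes n})[n].$$
The product with $\xi$ makes the $K_n$ into a direct system. Since $f$ is qcqs,
the sheaves $\cH^b(K_n)$ are torsion, and the formation of $K_n$ commutes with
base change to any limit of affine \'etale $S$-schemes. This applies to
$\Spec R_0$. We must therefore show that $\varinjlim\Phi^*(K_n)=0$.

It also applies to the strict local ring $\mathcal{O}$ of $S$ at a geometric
point. The stalk of $\varinjlim\cH^b(K_n)$ at this point is thus
$H^b_G(X_{\mathcal{O}};j_!F)[\xi^{-1}]$. The ring $\mathcal{O}$ is fixed by $G$
and contains a root of $T^2+1$ or of $T^2+T+1$. The inertia groups of
$U_{\mathcal{O}}$ belong to $\cF$. By Proposition \ref{imaginary} the stalk is
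zero. So $\varinjlim\cH^b(K_n)=0$ for all $b$, and
$\varinjlim\Phi^a(\cH^b(K_n))=0$ because $\Phi^a$ commutes with filtered
colimits of sheaves. By (\ref{five}), $\Phi^q(K_n)$ has a natural filtration of
length five, independently of $n$, whose quotients are subquotients of the
$\Phi^a(\cH^{q-a}(K_n))$. Hence $\varinjlim\Phi^q(K_n)=0$.

\smallskip
{\bf\emph{(c) The morphism
$H^*_G(X_{R_0};j_!F)[\xi^{-1}]\rightarrow H^*_{G^+}(X_\infty;j_!F)[\xi^{-1}]$
is bijective.}}

By Proposition \ref{comparison}, the source is
$H^*_{G^+}(X_\cx;j_!F)[\xi^{-1}]$. On $X_\cx$, the kernel of the surjection
from $j_!F$ onto its restriction to $X_\infty$ is the extension by zero of a
sheaf on the open set $U_\cx-X_\infty$. For $y$ in this open set we have
$G_y\in\cF$, so $\xi$ vanishes on the orbit of $y$. Corollary \ref{vanish},
applied to the spectral space $X_\cx$, completes the proof.
\end{proof}

\begin{cor}\label{noram}
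Let $F$ be a $G$-sheaf on $X$ and let
$\rho:H^*_G(X;F)[\xi^{-1}]\rightarrow H^*_G(Z;F)[\xi^{-1}]$ be the restriction.
\begin{enumerate}
\item The groups $H^*_{G^+}(X_\infty;j_!j^*F)[\xi^{-1}]$ are $2$-primary
torsion.
\item If $U_\cx$ has no ramified point, then $\rho$ is an isomorphism. This is
the case if $|G|$ is odd, or if no field $k(x)^{D_x}$, $x\in U$, is orderable.
\item Under the hypothesis of (2), an equivariant morphism of qcqs schemes
$X'\rightarrow X$ which is an isomorphism over $Z$ induces an isomorphism
$H^*_G(X;F)[\xi^{-1}]\simeq H^*_G(X';F)[\xi^{-1}]$. This applies to the
henselization along $Z$.
\end{enumerate}
\end{cor}

\begin{proof}
For $y\in U_\cx$ above $x$, the class $\xi|_{G_y}$ is killed by the index
$[G_y:I_x]\leq2$. So (1) follows from Corollary \ref{vanish} with
$\Lambda=\ZZ[1/2]$. Assertion (2) follows from the theorem and from Lemma
\ref{stab}. The groups $I_{x'}$ and $G_{y'}$ of the points of $X'$ are
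contained in those of their images. So (2) applies to $X'$ as well as to $X$,
which gives (3).
\end{proof}

For $\cF=\{1\}$, Proposition \ref{tate} identifies
$H^*_{G^+}(X_\infty;j_!j^*F)[\xi^{-1}]$ with the group $\hH^*_\infty(F)$ of the
introduction. We have thus proved the first half of the first theorem stated
there.

\subsection{Archimedean places of a separated scheme.}

In this subsection $X$ is separated and $\cF=\{1\}$.

\begin{lem}\label{chain}
The specializations of a point of $X_\cx$ form a chain. The fixed locus in
$X_\cx$ of an element of $G^+$ is closed.
\end{lem}

\begin{proof}
Every specialization of $y:\Spec R[\ii]\rightarrow X$ is obtained by extending
$y$ to $\Spec B[\ii]$, for some convex subring $B$ of $R$, and reducing modulo
the maximal ideal of $B$ (cf.\ \cite{BCR} 10.2). The convex subrings of $R$ are
totally ordered, and the extension is unique because $X$ is separated. This
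gives the first assertion.

The fixed locus of $\gamma\in G^+$ is closed in the constructible topology,
which is Hausdorff. It remains to see that it is stable under specialization.
If $\gamma y=y$ and $y$ specializes to $y'$, then $y'$ and $\gamma y'$ are
comparable. They lie in the same orbit, so they are equal.
\end{proof}

By Lemma \ref{stab}, the stabilizer of a ramified point is
$\{1,(\sigma,\tau)\}$, where $\sigma\in G$ has order two. By Lemma \ref{chain},
$X_\infty\cap U_\cx$ is exactly the set of ramified points.

\begin{defn}
Let $M'$ be the space of ramified points which are closed in $X_\cx$. The
involution $\tau$ acts freely on $M'$, and we call $M:=M'/\langle\tau\rangle$
the space of \emph{ramified archimedean places}. A $G$-sheaf $F$ on $X$ defines
a $G$-sheaf on $M$, with stalks $F_y$.
\end{defn}

We use the following result of M. Carral and M. Coste (cf.\ \cite{CC}). If
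every point of a spectral space $T$ has a single closed specialization, then
the subspace $T^{\max}$ of closed points is compact Hausdorff, it is a retract
of $T$, and $H^*(T;A)=H^*(T^{\max};A)$ for every sheaf $A$. By Lemma
\ref{chain} this applies to $X_\infty$. Since $M'$ is open in
$X_\infty^{\max}$, the spaces $M'$ and $M$ are locally compact. We put
$\hH^*_{G,c}(M;F):=\hH^*(G;R\Gamma_c(M;F))$.

\begin{thm}\label{separated}
For every $G$-sheaf $F$ on $X$ there is a natural exact sequence
$$\cdots\rightarrow\hH^n_{G,c}(M;F)\rightarrow\hH^n_G(X;F)\rightarrow
\hH^n_G(Z;F)\rightarrow\hH^{n+1}_{G,c}(M;F)\rightarrow\cdots$$
The restriction to $Z$ is an isomorphism for all $F$ if and only if $M$ is
empty.
\end{thm}

\begin{proof}
We have
$$R\Gamma_{\langle\tau\rangle}(X_\infty;j_!j^*F)=
R\Gamma_{\langle\tau\rangle}(X_\infty^{\max};j_!j^*F)=R\Gamma_c(M;F).$$
The exact sequence now follows from Theorem \ref{main}, and it shows that the
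condition $M=\emptyset$ is sufficient.

Conversely, let $y\in M'$ lie above $x$ and be fixed by $(\sigma,\tau)$. By
Lemma \ref{stab}, we can represent $y$ by an embedding of $k(x)$ in $C=R[\ii]$,
where $R$ is a real closure of $k(x)^\sigma$ and the conjugation of $C$ extends
$\sigma$. Let $W$ be the normalization of $\overline{\{x\}}$ in $C$. The group
$\langle\sigma\rangle$ acts on $W$ by conjugation, and the integral morphism
$\pi:W\rightarrow X$ is equivariant. Let $F$ be the $G$-sheaf induced from the
$\langle\sigma\rangle$-sheaf $\pi_*\FF_2$. The functor $\pi_*$ is exact and
commutes with base change (cf.\ \cite{SGA4} VIII.5.6). Shapiro's lemma gives
$$\hH^*_G(X;F)=\hH^*_{\langle\sigma\rangle}(W;\FF_2),\qquad
\hH^*_G(Z;F)=\hH^*_{\langle\sigma\rangle}(\pi^{-1}Z;\FF_2).$$
The first group is not zero, since the class $1$ has non-zero image in
$\hH^0_{\langle\sigma\rangle}(\Spec C;\FF_2)=\FF_2$. We show that $\sigma$
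fixes no point of $\pi^{-1}Z$. By Corollary \ref{vanish}, applied to the group
$\langle\sigma\rangle$, the second group will then be zero.

Suppose that $\sigma$ fixes $w\in\pi^{-1}Z$, and put $B=\mathcal{O}_{W,w}$.
This is a normal domain with fraction field $C$. Its residue field is thus
algebraically closed. It contains all roots of unity, and $\sigma$ inverts
them, so $\sigma$ acts non-trivially on $k(w)$. By the theorem of Artin and
Schreier, $R'=k(w)^\sigma$ is real closed. Hence $B$ contains $\QQ$, and
$B=B_0[\ii]$ with $B_0=B\cap R$. An element of $B_0$ which is $\geq0$ in $R$ is
a square in $B_0$, so its image in $R'$ is $\geq0$. This means that the point
$B_0\rightarrow R$ of $\Sper B_0$ specializes to the point $B_0\rightarrow R'$.
The morphism $\Spec B_0[\ii]\rightarrow X$ induces a continuous map
$\Sper B_0\rightarrow X_\cx$. So $y$ specializes to a point above $Z$, which is
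absurd because $y$ is closed and lies above $U$.
\end{proof}

\begin{prop}\label{finitedim}
If $\dim X\leq d$, there is a convergent spectral sequence
$$H^a_c(M/G;\widehat{\cH}^b)\Longrightarrow\hH^{a+b}_{G,c}(M;F),\qquad
0\leq a\leq d,$$
where the stalks of the sheaf $\widehat{\cH}^b$ are the groups
$\hH^b(G_y;F_y)$.
\end{prop}

\begin{proof}
By Lemma \ref{chain}, a chain of specializations in $X_\infty$ lies in the
fixed locus of a single element $(\sigma,\tau)$. The points of this locus above
a given $x$ form the real spectrum of the ring of invariants of $k(x)[\ii]$
under $(\sigma,\tau)$. This ring is a finite product of fields, so none of
these points specializes to another. Hence $\dim X_\infty\leq d$, and
$X_\infty$ has cohomological dimension at most $d$ (cf.\ \cite{Sch92} 4.6). The
same bound holds for $X_\infty^{\max}$, and for cohomology with compact support
on $M'$. This last property is local, and $M'\rightarrow M/G$ is a local
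homeomorphism because the stabilizers are locally constant. So
$H^a_c(M/G;-)=0$ for $a>d$.

Now take the Leray spectral sequence for the invariant direct image of
$F\otimes J^{\otimes n}$ on $M/G$. The stalks of the higher direct images are
the groups $H^b(G_y;F_y\otimes J^{\otimes n})$ (cf.\ \cite{Tohoku} 5.2 and
5.3). As there are only $d+1$ columns, we can pass to the colimit over $n$.
\end{proof}

\section{Applications.}

We keep a qcqs scheme $X$ with an action of $G$, a stable closed subset $Z$ and
its complement $j:U\rightarrow X$.

\subsection{Adapted sheaves.}

\begin{prop}\label{adapted}
Assume that $X$ is noetherian, that the action is admissible and that $G$ acts
on $U$ without inertia. Let $F$ be a $G$-sheaf such that $\hH^*(G_y;F_y)=0$ for
every ramified point $y$. Then $\hH^*_G(X;F)\simeq\hH^*_G(Z;F)$. The hypothesis
holds if $F|_U$ is adapted.
\end{prop}

\begin{proof}
For $V$ open in $Y=X/G$, put $T^q(V)=\hH^q_G(X\times_YV;j_!j^*F)$. These
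presheaves have natural Mayer--Vietoris sequences. Their stalks are the
corresponding groups for the semi-localizations of $X$ at its orbits. These
schemes are affine and of finite dimension, so the stalks vanish by Theorem
\ref{main} and Proposition \ref{finitedim}.

We conclude by the argument of Brown and Gersten (cf.\ \cite{BG}). Call a point
$v\in Y$ \emph{bad} if there are a class $a\in T^q(V)$ and an open $V'\subset
V$, maximal among those on which $a$ vanishes, such that $v\in V-V'$. If
$T^*(Y)\neq0$, there is a bad point. Since every point has finite height, we
can choose $v$, with its data $V$, $a$, $V'$, so that no proper generization of
$v$ is bad. The class $a$ vanishes on a neighbourhood $N\subset V$ of $v$. Its
restriction to $V'\cup N$ is thus the boundary of a class
$b\in T^{q-1}(V'\cap N)$. Let $V''$ be a maximal open on which $b$ vanishes.
The points of $(V'\cap N)-V''$ are bad and different from $v$, so the closure
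of this set does not contain $v$. After removing this closure from $N$, we find
that $a$ vanishes on $V'\cup N$. This contradicts the maximality of $V'$. So
$T^*(Y)=0$, which is the first assertion.

A ramified point $y$ above $x$ defines a morphism $\Spec R\rightarrow U/G$,
where $R$ is a real closure of $k(x)^{G_y}$. The limit of the affine \'etale
$U/G$-schemes through which it factors is a henselian local scheme with residue
field $R$. If $F|_U$ is adapted, it follows that $H^q(G_y;F_y)=0$ for large
$q$. Then $\hH^*(G_y;F_y)=0$ by periodicity.
\end{proof}

This is the second assertion of the main theorem of \cite{Morin}, with no
torsion hypothesis and no affine open. The first assertion follows by applying
the proposition to the equivariant \'etale neighbourhoods of $Z$ and passing to
the limit.

\subsection{Localization at a cohomology class.}

Let $\Lambda$ be a commutative ring and let $s\in H^*(G;\Lambda)$ be
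homogeneous of positive even degree.

\begin{thm}\label{segal}
Assume that $s$ is nilpotent on $I_x$ for all $x\in U$, and on $G_y$ for all
$y\in U_\cx$. Then, for every $G$-sheaf of $\Lambda$-modules $F$,
$$H^*_G(X;F)[s^{-1}]\simeq H^*_G(Z;F)[s^{-1}].$$
If $2$ is invertible in $\Lambda$, the condition on the $G_y$ follows from the
condition on the $I_x$.
\end{thm}

\begin{proof}
Let $\cF$ be the family of subgroups on which $s$ is nilpotent, and choose $m$
such that $s^m$ vanishes on all of them. For a $G$-sheaf of $\Lambda$-modules
$A$, the kernel of the product with $\xi$ on $H^*_G(X;A)$ is a quotient of
$$H^*_G(X;A\otimes P)=\bigoplus_{H\in\cF}H^*_H(X;A).$$
It is therefore killed by $s^m$. By induction, a class killed by $\xi^n$ is
killed by $s^{mn}$. Here $X_\infty$ is empty, so by Theorem \ref{main} every
class of $H^*_G(X;j_!j^*F)$ is killed by a power of $\xi$. This proves the
first assertion. The second follows from $[G_y:I_x]\leq2$ by transfer.
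\end{proof}

\begin{cor}
The class $s$ is nilpotent in $H^*_G(X;\Lambda)$ if and only if it is nilpotent
on $I_x$ for all $x\in X$, and on $G_y$ for all $y\in X_\cx$.
\end{cor}

\begin{proof}
The condition is sufficient by Theorem \ref{segal} with $Z=\emptyset$.
Conversely, let $H$ be one of these subgroups. There is an $H$-equivariant
morphism $\Spec C\rightarrow X$ with $C$ algebraically closed, and
$H^*_H(\Spec C;\Lambda)=H^*(H;\Lambda)$.
\end{proof}

\subsection{The optimal exponent for a group of odd prime order.}

Let $G$ be cyclic of odd prime order $p$. Let $\chi$ generate $H^1(G;\FF_p)$.
We write $t=\delta\chi\in H^2(G;\ZZ)$ for its integral Bockstein and
$b=\beta\chi$ for the reduction of $t$ modulo $p$. Thus $H^*(G;\FF_p)$ is the
polynomial ring in $b$ over the exterior algebra on $\chi$.

\begin{thm}\label{exponent}
Assume that $G$ acts on $U$ without inertia and that $\dim U\leq d$. Then
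$t^{d+2}$ kills $H^*_G(X;j_!j^*F)$ for every $G$-sheaf $F$. Hence it kills the
kernel and the cokernel of $H^*_G(X;F)\rightarrow H^*_G(Z;F)$.
\end{thm}

One can check that $t^2$ vanishes on every orbit in $U$, so that Proposition
\ref{nilp} would give the exponent $2d+2$. To reach $d+2$ we apply that
proposition to a better morphism $\theta$, defined over $\Spec\ZZ$. The
argument is a cohomological form of the construction of fibrewise joins in
\cite{Schwarz}.

Let $S=\Spec\ZZ$ and $u:S'=\Spec\ZZ[1/p]\rightarrow S$, with the trivial action
of $G$. Let $\kappa:\pi_1(S')\rightarrow(\ZZ/p^2\ZZ)^\times$ be the cyclotomic
character. We define $\zeta\in H^1(S';\FF_p)$ by $\kappa^{1-p}=1+p\zeta$, and
we put
$$e:=b+\zeta\chi\in H^2_G(S';\FF_p).$$

\begin{lem}\label{euler}
Let $x\in U$. If $k(x)$ has characteristic $p$, then $b$ vanishes on $O_x$.
Otherwise $e$ vanishes on $O_x$.
\end{lem}

\begin{proof}
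We have $H^*_G(O_x;\FF_p)=H^*(K;\FF_p)$ with $K=k(x)^{D_x}$. In characteristic
$p$ the group $H^2(K;\FF_p)$ is zero. Otherwise we may assume by transfer that
$\mu_p\subset K$. Then $\kappa=1+p\zeta$ on the Galois group of $K$, and the
coboundary of $0\rightarrow\mu_p\rightarrow\mu_{p^2}\rightarrow\mu_p
\rightarrow0$ is the map $a\mapsto\beta a+\zeta a$. It vanishes on
$H^1(K;\FF_p)$ by Kummer theory.
\end{proof}

\begin{lem}\label{base}
The product with $b$ on $H^*_G(S;\FF_p)$, and the products with $b$ and with
$e$ on $H^*_G(S';\FF_p)$, are injective. Their cokernels vanish in degrees
$\geq3$.
\end{lem}

\begin{proof}
We first check that $H^q(S;\FF_p)=H^q(S';\FF_p)=0$ for $q\geq2$. Since $p$ is
odd, $H^q(S;\FF_p)$ is dual to $\Ext^{3-q}_S(\FF_p;\mathbb{G}_m)$ (cf.\
\cite{Milne} II.3.1). This group vanishes for $q\geq2$, because
$\ZZ^\times=\{\pm1\}$ and $\mathrm{Pic}(\ZZ)=0$. The groups $H^q(S';\FF_p)$ are
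those of $\pi_1(S')$ and vanish for $q\geq3$ (cf.\ \cite{Milne} II.2.9 and
I.4.10). Their dimensions satisfy $h^0-h^1+h^2=0$ by Tate's formula (cf.\
\cite{Milne} I.5.1), and $h^1=1$ by the Kronecker--Weber theorem. So $h^2=0$.

By the K\"unneth formula, each of the two equivariant cohomology rings is a
polynomial ring in $b$ over the subring generated by $\chi$ and by the ordinary
cohomology. This subring lies in degrees $\leq2$. For $S'$ it contains $e-b$,
so $e$ can also be taken as the variable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
We work in the derived category of $G$-sheaves of $\FF_p$-modules on $S$. Let
$E_b$ be the fibre of $b:\FF_p\rightarrow\FF_p[2]$ on $S$, and $E_e$ the fibre
of $e:\FF_p\rightarrow\FF_p[2]$ on $S'$. Put $E=E_b\oplus u_!E_e$ and complete
the natural morphism $E\rightarrow\FF_p$ to a triangle
$$E\longrightarrow\FF_p\stackrel{\theta}{\longrightarrow}Q\longrightarrow E[1].$$

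{\bf\emph{(a) For $n\geq2d+3$, every morphism $\FF_p\rightarrow\FF_p[n]$
factors through $\theta^{d+1}$.}}

The morphism $\theta^{d+1}$ is the composite of the morphisms
$1\otimes\theta:Q^{\otimes k}\rightarrow Q^{\otimes(k+1)}$ for $0\leq k\leq d$,
whose fibres are the $Q^{\otimes k}\otimes E$. It suffices to show that
\begin{equation}\label{obstruction}
\Hom(Q^{\otimes k}\otimes E;\FF_p[n])=0\quad\text{for }0\leq k\leq d.
\end{equation}
Let $N$ denote either of the sheaves $\FF_p$ and $u_!\FF_p$. The tensor product
of two such sheaves is again one of them. The complex $E$ is an iterated
extension of objects $N[r]$ with $0\leq r\leq1$. The same holds for $Q$ with
$0\leq r\leq2$, and for $Q^{\otimes k}$ with $0\leq r\leq2k$. As $n-2k\geq3$,
we are reduced to showing that $\Hom(N\otimes E;\FF_p[m])=0$ for $m\geq3$.

Now $N\otimes E$ is a direct sum of objects among $E_b$, $u_!u^*E_b$ and
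$u_!E_e$. If $E'$ is one of these three, we have an exact sequence
$$H^{m-2}\rightarrow H^m\rightarrow\Hom(E';\FF_p[m])\rightarrow
H^{m-1}\rightarrow H^{m+1},$$
where $H^*$ is $H^*_G(S;\FF_p)$ or $H^*_G(S';\FF_p)$ and the outer maps are one
of the three products of Lemma \ref{base}. The middle group thus vanishes for
$m\geq3$. This proves (\ref{obstruction}).

\smallskip
{\bf\emph{(b) The class $t^{d+2}$ vanishes on every stable quasi-compact open
$V\subset U$.}}

Let $x\in V$. By Lemma \ref{euler}, one of the morphisms $E_b\rightarrow\FF_p$
and $u_!E_e\rightarrow\FF_p$ has a section on $O_x$. So $\theta$ vanishes on
$O_x$. By Proposition \ref{nilp} (2), $\theta^{d+1}$ vanishes on $V$. By (a),
the class $\chi b^{d+1}$, which has degree $2d+3$, vanishes on $V$. So does
$t^{d+2}=\delta(\chi b^{d+1})$.

\smallskip
As in the proof of Corollary \ref{vanish}, it follows that $t^{d+2}$ kills the
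equivariant cohomology of the extension by zero of $F|_V$. We conclude by
passing to the colimit over $V$.
\end{proof}

\begin{prop}\label{sharp}
For every odd prime $p$ and every $d\geq0$, there is a regular noetherian
scheme $X$ of dimension $d$ on which $G$ acts without inertia, and such that
$t^{d+1}\neq0$ in $H^*_G(X;\ZZ)$.
\end{prop}

\begin{proof}
Let $X$ be the complement of the closed point in the henselization of
$\mathbb{A}^{d+1}_\CC$ at the origin. It has dimension $d$, and $G=\mu_p$ acts
on it by homotheties without inertia. By purity, $H^q(X;\QQ/\ZZ)=0$ for
$0<q<2d+1$. Since $X$ is normal, $H^q(X;\QQ)=0$ for $q>0$. So $H^0(X;\ZZ)=\ZZ$
and $H^q(X;\ZZ)=0$ for $0<q<2d+2$. The spectral sequence of equivariant
cohomology then shows that $H^{2d+2}(G;\ZZ)\rightarrow H^{2d+2}_G(X;\ZZ)$ is
injective.
\end{proof}

Taking $Z=\emptyset$ and $F=\ZZ$, we see that the exponent of Theorem
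\ref{exponent} cannot be lowered. This completes the proof of the second
theorem of the introduction.

\section{Conclusion.}

\subsection{Ramification at infinity.}

Let $X$ be proper over $\ZZ$. The valuative criterion, applied to the convex
hull of $\ZZ$ in a real closed field, shows that the closed points of $X_\cx$
form the space $X(\CC)$. Hence
$$M=\{y\in U(\CC)\ ;\ \overline{y}=gy\text{ for some }g\neq1\}/
\text{conjugation}.$$
For the ring of integers of a Galois extension $L/K$ with group $G$, and for
$Z$ the set of ramified primes, the space $Z_\cx$ is empty. The sequence of
Theorem \ref{separated} then splits, and for every $G$-sheaf we obtain
$$\hH^*_G(X;F)\simeq\hH^*_G(Z;F)\oplus\bigoplus_v\hH^*(G_w;F_w).$$
Here $v$ runs over the real places of $K$ which ramify in $L$, and $w$ is a
place above $v$. For $F=\mathbb{G}_m$ these are the local terms found in
\cite{Morin} \S4.5 by means of the Artin--Verdier topology.

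The restriction to closed points in the definition of $M$ matters. Let
$X=\Spec\RR[[z]]$, with the involution $z\mapsto-z$, and let $Z$ be the closed
point. The ordering of $\RR((z^2))$ for which $z^2<0$ gives ramified points.
They specialize to a point above $Z$, so $M$ is empty, in agreement with the
equality $H^*(X;F)=H^*(Z;F)$.

\subsection{The remaining hypotheses.}

Let $A=\Spec\CC[x_1,x_2,\dots]$, on which $G=\mu_p$ acts by homotheties, and
let $V$ be the complement of the origin. It is the increasing union of the
opens $(\mathbb{A}^n-\{0\})\times\Spec\CC[x_{n+1},\dots]$, which have the
cohomology of a sphere of dimension $2n-1$ with coefficients in $\FF_p$. So $V$
and $A$ are $\FF_p$-acyclic. There are no ramified complex points, since $G$
acts over $\CC$.

The scheme $V$ is separated and $G$ acts on it without inertia, but
$\hH^0_G(V;\FF_p)=\FF_p$. So quasi-compactness cannot be dropped. The scheme
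$X$ obtained by gluing two copies of $A$ along $V$ is quasi-compact and
$\FF_p$-acyclic, and $Z$ consists of two points. Thus $\hH^0_G(X;\FF_p)=\FF_p$
while $\hH^0_G(Z;\FF_p)=\FF_p^2$. So quasi-separatedness cannot be dropped
either.

Finally, for $p=2$ no exponent depending only on the dimension can exist, even
without ramified complex points. Let $K$ be a field of level $2^n$ with
$n\geq1$ (cf.\ \cite{Lam} XI.2), and let $X=\Spec K[\ii]$ with its Galois
action. The class $t$ reduces modulo $2$ to the square of the symbol $(-1)$.
The sum of $2^n$ squares is anisotropic over $K$, so the $n$-th power of this
symbol is non-zero by the Milnor conjecture (cf.\ \cite{Voevodsky}). The class
$t$ is nilpotent by Theorem \ref{segal}, but its order of nilpotence tends to
infinity with $n$. We have not determined the optimal exponents for groups of
odd composite order.

\end{document}
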